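\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\lv}{\langle v\rangle}
\newcommand{\lvs}{\langle v_*\rangle}
\newcommand{\sn}{\mathsf{s}}
\newcommand{\cs}{\mathsf{c}}
\newcommand{\hG}{\widehat{G}}

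\begin{document}

\title[Euler limit of the non-cutoff Boltzmann equation for large data]{The compressible Euler limit of the non-cutoff Boltzmann equation for large data with polynomial tails}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We justify the compressible Euler limit of the non-cutoff Boltzmann equation in $\R^3$ or $\T^3$ on any time interval where the Euler system has a smooth solution. That solution may have arbitrary amplitude. The kinetic initial data may be arbitrarily far from local equilibrium and need only decay polynomially in velocity. Once an initial layer governed by the spatially homogeneous equation is subtracted, the error is of the order of the Knudsen number, and this order is optimal. For kinetic exponents $\ga<-2$ we assume that the Fisher information decreases along the homogeneous flow, as it does for inverse power laws. Without this assumption the result holds in a neighbourhood of the local Maxwellians whose size is independent of the Knudsen number. The proof uses no Hilbert expansion. It rests on an energy estimate whose weight is the reciprocal of a local Maxwellian with a small, time-dependent polynomial tail added.
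\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
We consider the Cauchy problem for the non-cutoff Boltzmann equation
\begin{equation}\label{BE}
\pa_tF+v\cdot\na_xF=\frac1\eps Q(F,F),\qquad F(0,x,v)=F_0(x,v)\ge0.
\end{equation}
Here $F(t,x,v)\geq0$ is the distribution of particles with position $x\in\Omega$ and velocity $v\in\R^3$, the domain $\Omega$ is $\R^3$ or $\T^3$, and $\eps\in(0,1]$ is the Knudsen number. With the usual abbreviations, the collision operator is
\[
Q(f,g)=\int_{\R^3}\int_{\mathbb S^2}B\,(f_*'g'-f_*g)\,d\sigma dv_*,\qquad
v'=\frac{v+v_*}2+\frac{|v-v_*|}2\sigma,\quad v_*'=v+v_*-v'.
\]
Let $\vartheta$ be the angle between $\sigma$ and $v-v_*$. We always assume that $B=|v-v_*|^\ga b(\cos\vartheta)$ is supported in $0<\vartheta\le\pi/2$, and that on this set
\begin{equation}\label{kernel}
c_b\vartheta^{-1-2s}\le\sin\vartheta\,b(\cos\vartheta)\le c_b^{-1}\vartheta^{-1-2s},\qquad 0<s<1,\quad -3<\ga\le1,\quad \ga+2s>-1.
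\end{equation}
This includes all inverse power laws, for which $\ga+4s=1$.

As $\eps\to0$, one expects $F$ to approach a local Maxwellian whose moments solve the compressible Euler system. Under angular cutoff this was proved for analytic data near a constant state by Nishida \cite{Ni} and Ukai--Asano \cite{UA}, and for smooth Euler solutions by Caflisch \cite{Ca}, who used the Hilbert expansion. Lachowicz \cite{La} added an initial layer to the expansion, for data close to a local Maxwellian. The $L^2$--$L^\infty$ approach of Guo--Jang--Jiang \cite{GJJ} covers all cutoff potentials, provided that the temperature satisfies $\sup\theta<2\inf\theta$. For long-range interactions, Duan--Yang--Yu \cite{DYY} treated the Landau equation near constant states by the macro-micro decomposition. Lei--Liu--Xiao--Zhao \cite{LLXZ1,LLXZ2} justified Hilbert expansions for Landau and non-cutoff Boltzmann type equations, with data prepared by the expansion.

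The work closest to ours is that of Duan--Li \cite{DL}, who proved the Euler limit for \eqref{BE} in the range \eqref{kernel} with polynomial velocity tails. Their theorem has two smallness assumptions. The Euler solution must be a small perturbation of a constant state, and $F_0$ must lie within $O(\eps^{r/2})$ of the corresponding local Maxwellian, where $1\le r\le2$. They obtain an error $O(\eps^{r/2})$ and raise the question of the range $0<r<1$.

The purpose of this paper is to remove both assumptions. Roughly speaking, let $F_0\geq0$ be any function with four space derivatives in a polynomially weighted $L^2$ space and with density bounded below. Suppose that the Euler solution $\bar U$ issued from the moments of $F_0$ is smooth on $[0,T]$. We prove in Theorem \ref{thm1} that, for small $\eps$, problem \eqref{BE} has a unique solution on $[0,T]$, and that
\[
F(t,x,v)=M_{\bar U(t,x)}(v)+\hG(t/\eps,x,v)+O(\eps).
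\]
Here $M_{\bar U}$ is the Maxwellian with moments $\bar U$, and $\hG$ is a decaying initial layer, possibly large, obtained from the homogeneous Boltzmann equation. This covers every kernel \eqref{kernel} with $\ga\ge-2$. When $\ga<-2$ we need the monotonicity of the Fisher information, which Imbert--Silvestre--Villani \cite{ISV} established for a class containing the inverse power laws. For the remaining kernels, Theorem \ref{thm2} gives the same conclusion if $F_0$ is close to a local Maxwellian, with a threshold independent of $\eps$. Thus the question in \cite{DL} has a positive answer for all kernels \eqref{kernel}, including the endpoint $r=0$, for data with the regularity just described.

Several ideas used below come from earlier work. The splitting of a perturbation into a Gaussian and a non-Gaussian part goes back to \cite{Ca}; see \cite{GMM} for polynomial weights. Our bounds for $Q$ in such weights adapt the computations of \cite{AMSY,CHJ} to large distributions. Comparison with a homogeneous solution appears in \cite{AEP}, and the plan of combining an initial layer with uniform estimates is familiar from hyperbolic relaxation \cite{Yo}. Recently Jiang--Shao--Wei--Zhang--Zhou \cite{JSWZZ}, following the work \cite{BCGJVY} on the Landau equation, constructed imploding solutions of the cutoff Boltzmann equation with $\sqrt3<\ga\le2$. They introduced a weight that is Gaussian on an $\eps$-dependent ball and polynomial at infinity, and their highest order unknown is the one we use in Section \ref{sec.high}. Our weight has a similar shape. Its algebraic form reduces the non-cutoff estimates to a few lines, and its time dependence lets us pass through a large initial layer for soft potentials as well.

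Section \ref{sec.main} contains the formulation and the theorems. Section \ref{sec.pre} provides the collision estimates and the local theory, and Section \ref{sec.hom} treats the homogeneous equation. The uniform estimates occupy Sections \ref{sec.zero}--\ref{sec.high}, and the proofs are completed in Section \ref{sec.proof}.

\section{Main results}\label{sec.main}
\subsection{Macro-micro decomposition}
Let $\psi=(1,v,|v|^2/2)$. We write the moments of $F$ and the associated Maxwellian as
\[
U[F]=\int\psi F\,dv=\Big(\rho,\rho u,\frac\rho2(|u|^2+3\theta)\Big),\qquad M_U=\frac{\rho}{(2\pi\theta)^{3/2}}\exp\Big(-\frac{|v-u|^2}{2\theta}\Big).
\]
The states $U$ with $\rho,\theta>0$ form an open convex set, and $\CK$ always denotes a compact convex subset of it. Let $U_\infty$ be the state $(\rho,u,\theta)=(1,0,1)$ and let $\mu=M_{U_\infty}$. The compressible Euler system is
\begin{equation}\label{euler}
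\pa_t\bar U+\na_x\cdot\Phi(\bar U)=0,\qquad\Phi(U)=\int v\otimes\psi\,M_U\,dv.
\end{equation}
A function $h$ is \emph{microscopic} if $U[h]=0$. We put
\[
\CL_fh=Q(f,h)+Q(h,f),\qquad Ph=\pa_UM_U\cdot U[h].
\]
For $M=M_U$, the operator $P$ is the orthogonal projection of $L^2(M^{-1}dv)$ onto $\ker\CL_M$.

As in \cite{LYY}, we decompose a solution of \eqref{BE} as $F=M+G$, with $U=U[F]$ and $M=M_U$. We use both $t$ and the fast time $\tau=t/\eps$ as time variables. Then
\begin{align}
&\pa_tU+\na_x\cdot\Phi(U)=-\na_x\cdot\int v\otimes\psi\,G\,dv,\label{macro}\\
&\pa_\tau G=Q(F,G)+Q(G,M)+\eps S,\qquad S=-v\cdot\na_xG-(\pa_t+v\cdot\na_x)M.\label{micro}
\end{align}
Since $Q(F,F)=\CL_MG+Q(G,G)$, every space derivative $\pa^\al$ with $\al\ne0$ satisfies
\begin{equation}\label{ralpha}
\begin{split}
\pa^\al Q(F,F)&=\CL_F\pa^\al G+r_\al,\\
r_\al&=\sum_{0<\beta\le\al}\binom\al\beta\CL_{\pa^\beta M}\pa^{\al-\beta}G+\sum_{0<\beta<\al}\binom\al\beta Q(\pa^\beta G,\pa^{\al-\beta}G).
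\end{split}
\end{equation}

\subsection{The initial layer}
Let $M_0=M_{U[F_0]}$ and $G_0=F_0-M_0$. For each fixed $x$, we define $f$ and $\hG$ by
\begin{equation}\label{hom}
\pa_\tau f=Q(f,f),\qquad f(0)=F_0(x,\cdot),\qquad\hG=f-M_0.
\end{equation}
For large data we use the following property of the kernel.
\begin{itemize}
\item[(F)] The Fisher information $\int|\na_vf|^2/f\,dv$ is nonincreasing along smooth, positive, rapidly decaying solutions of $\pa_\tau f=Q(f,f)$.
\end{itemize}
By \cite[Theorem 1.2]{ISV}, (F) holds when $|\ga|\le2\sqrt{\La_b}$, where $\La_b$ is the best constant in an inequality of log-Sobolev type on $\mathbb S^2$. It is proved there that $\La_b\ge1$ for every $b$. \emph{Hence {\rm(F)} is automatic when $\ga\ge-2$.} It also holds for all inverse power laws \cite[Theorem 1.1]{ISV}; for those with $\ga<-2$, the bound on $\La_b$ in \cite{ISV} involves a numerical comparison of kernels.

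\subsection{Notations}
We write $(\cdot,\cdot)$ for the inner product of $L^2_v$, and $\|h\|_{H^a_q}=\|\lv^qh\|_{H^a_v}$ with $\lv=(1+|v|^2)^{1/2}$. Single bars denote the velocity norms
\[
|h|_q=\|h\|_{H^0_q},\qquad|h|_{D_q}=\|h\|_{H^s_{q+\ga/2}},\qquad|h|_{D_q'}=\|h\|_{H^{-s}_{q-\ga/2}}.
\]
The corresponding spaces are $L^2_q$, $D_q$ and $D_q'$. We have
\[
|(r,\lv^{2q}h)|\le|r|_{D_q'}|h|_{D_q},\qquad|h|_q\le|h|_{D_{q+2}},\qquad|r|_{D_q'}\le|r|_{q+2}.
\]
The norms of $H^N_xL^2_q$ and $H^N_xD_q$ are $\|\cdot\|_{N,q}$ and $\|\cdot\|_{N,D_q}$, and $\na$ means $\na_x$. For Hilbert-valued functions of $x$, the Sobolev embeddings give
\begin{equation}\label{prod}
\big\||f|\,|g|\big\|_{L^2_x}\le C\|f\|_{H^a_x}\|g\|_{H^{a'}_x}\qquad\text{for integers }a,a'\ge0\text{ with }a+a'\ge2.
\end{equation}
A function $F(v)$ is \emph{$A$-admissible} if $F\ge0$, $\int F\,dv\ge1/A$ and $|F|_7\le A$.

\subsection{Main theorems}
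\begin{theorem}\label{thm1}
Assume \eqref{kernel} and {\rm(F)}. Let $k\ge14$, let $\ell\ge\max\{50,3/s\}$ be an even integer, and let $T,A>0$. Let $\bar U$ solve \eqref{euler} on $[0,T]$ with
\[
\bar\rho\ge1/A,\qquad\bar\theta\ge1/A,\qquad\sup_{0\le t\le T}\|\bar U(t)-U_\infty\|_{H^4}\le A.
\]
There are $\eps_0,C>0$, depending only on $B,k,\ell,T,A$, with the following property. Suppose that
\[
F_0\ge0,\qquad\|F_0-\mu\|_{4,k+\ell}\le A,\qquad\eps+d\le\eps_0,\quad\text{where }d=\|U[F_0]-\bar U(0)\|_{H^2}.
\]
Then \eqref{BE} has a unique solution with $F-\mu\in L^\infty(0,T;H^2_xL^2_{14})\cap L^2(0,T;H^2_xD_{14})$. It is nonnegative, and for $0\le t\le T$ and $2\le p\le\infty$ it satisfies
\begin{gather}
\|F(t)-\mu\|_{4,k}\le C,\qquad\|U[F(t)]-\bar U(t)\|_{H^2}\le C(\eps+d),\label{res1}\\
\|F(t)-M_{\bar U(t)}-\hG(t/\eps)\|_{L^p_xL^2_k}\le C(\eps+d).\label{res2}
\end{gather}
The layer \eqref{hom} exists for all $\tau\ge0$, and
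\begin{equation}\label{res3}
|\hG(\tau,x)|_k\le C(1+\tau)^{-\ell/4}|G_0(x)|_{k+\ell}.
\end{equation}
\end{theorem}

\begin{theorem}\label{thm2}
Theorem \ref{thm1} remains true without {\rm(F)} if in addition $\sup_x|G_0(x)|_{14}\le\eta_0$. Here $\eta_0>0$ depends only on $B,k,\ell$ and on a set $\CK$ containing the range of $\bar U$.
\end{theorem}

The order $\eps$ in \eqref{res2} is optimal unless the Euler solution is constant in space.

\begin{proposition}\label{sharp}
Let $F^\eps$ be solutions given by either theorem, with the same $\bar U$. If $\bar U(t)$ is not constant in $x$ for some $t$ in an open interval $I\subset(0,T)$, then
\[
\liminf_{\eps\to0}\ \eps^{-1}\sup_{t\in I}\|F^\eps(t)-M_{\bar U(t)}\|_{0,5}>0.
\]
\end{proposition}

\begin{remark}
For fixed $F_0$ with density bounded below, one takes $\bar U(0)=U[F_0]$. Then $d=0$, and $T$ is any time smaller than the lifespan of the $H^4$ solution of \eqref{euler}. If instead $d+\|G_0\|_{0,k+\ell}=O(\eps^{r/2})$ with any $0<r\le2$, then \eqref{res2} and \eqref{res3} give $\|F-M_{\bar U}\|_{0,k}=O(\eps^{r/2})$ on $[0,T]$. In $\R^3$, any Maxwellian at spatial infinity can be reduced to $\mu$ by scaling and a Galilean change of frame.
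\end{remark}

\begin{remark}
We do not treat large data for kernels with $\ga<-2$ that fail {\rm(F)}. For data on $\T^3$ independent of $x$, such a result would include global regularity for the homogeneous equation with these kernels, which as far as we know is open. Property {\rm(F)} enters only in Lemma \ref{relax}. Also, we require four uniformly bounded space derivatives and we lose $\ell$ powers of $\lv$. The theorem of \cite{DL} works with $N\ge3$ derivatives, the highest of which may grow as $\eps\to0$, and has no such loss. We have not optimized $k$ and $\ell$.
\end{remark}

\subsection{Strategies of the proof}
The natural weight for perturbations of $M$ is $1/M$. It excludes polynomial tails, and the transport operator acting on it produces a factor $|v|^3$ that the dissipation cannot absorb. We use instead
\begin{equation}\label{weight}
m=\frac1{M+\omega^{-1}},\qquad\omega=\lv^{2q}+\La^2\lv^{2q-6},\qquad\La\ge1.
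\end{equation}
Every function $h$ splits as
\begin{equation}\label{split}
h=h_1+h_2,\qquad h_1=\omega^{-1}mh,\quad h_2=Mmh,\qquad\text{so that}\quad mh=\omega h_1=h_2/M.
\end{equation}
Therefore $(\CL_Mh,mh)=(\CL_Mh_1,\omega h_1)+(\CL_Mh_2,h_2/M)$. Each part is tested against its own weight, and there is no cross term. In the fast time, the defect of coercivity is of order $\La^{-2}$, while the cubic term costs $\eps\La^2$ times the dissipation. Both are harmless when $\La$ is a small multiple of $\eps^{-1/2}$. At first the data are not small, so we let $\La$ grow linearly in $\tau$ until it reaches this size. The difference of six powers in \eqref{weight} allows the dissipation to absorb $\pa_\tau\omega$ for every $\ga>-3$.

This weight is needed in full only at the highest order. Up to order three we regard \eqref{micro} at each fixed $x$ as a homogeneous equation with the small source $\eps S$. The $H$-theorem makes $G$ small after a bounded fast time, and the derivatives of $G$ then solve dissipative equations of triangular form. The resulting bounds are at most linear in the highest order norm of $U$. This is why the estimates close on all of $[0,T]$.

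\section{Preliminaries}\label{sec.pre}
\subsection{Collision estimates}
We quote three known estimates. The first two are cases of \cite[Theorems 1.1 and 1.2]{He}. The third is the coercivity estimate of \cite{AMUXY,GS}, transferred from $\mu$ to $M$ by a translation and a dilation.

\begin{lemma}
{\rm(i)} If $0\le a\le2s$ and $q\in\{0,\ga/2+s,\ga/2+2s\}$, then
\begin{equation}\label{He1}
|(Q(f,g),h)|\le C|f|_5\|g\|_{H^a_q}\|h\|_{H^{2s-a}_{\ga+2s-q}}.
\end{equation}
{\rm(ii)} If $F$ is $A$-admissible, then, with constants depending on $A$,
\begin{equation}\label{He2}
-(Q(F,h),h)\ge c|h|_{D_0}^2-C|h|_{\ga/2}^2.
\end{equation}
{\rm(iii)} For $M=M_U$ with $U\in\CK$, and for any $q$,
\begin{equation}\label{gap}
-(\CL_Mh,h/M)\ge c|M^{-1/2}(h-Ph)|_{D_0}^2\ge c_q|h-Ph|^2_{D_q}.
\end{equation}
\end{lemma}

We need weighted versions in which $F$ is not close to a Maxwellian.

\begin{lemma}\label{leQ}
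Let $q\ge9$. Then
\begin{equation}\label{upper}
|Q(f,g)|_{D_q'}\le C\big(|f|_7|g|_{D_{q+2}}+|g|_7|f|_{D_q}\big).
\end{equation}
If $F$ is $A$-admissible, $|F_1|_7\le A$, and either $F_1=F$ or $F_1=F-h$, then
\begin{equation}\label{garding}
(Q(F,h)+Q(h,F_1),\lv^{2q}h)\le-c|h|_{D_q}^2+C\big(1+|F_1|_{D_{q+2}}^2\big)|h|_7^2,
\end{equation}
where $c,C$ depend only on $A,q,B$.
\end{lemma}

\begin{proof}
By density we may take Schwartz functions. The angular integrals are computed with a cutoff, which is then removed. Put $z=v-v_*$, $\sn=\sin(\vartheta/2)$, $\cs=\cos(\vartheta/2)$ and $\beta_0=\int b\,\sn^2d\sigma$. For $\Theta=\Theta(\vartheta)$ we have the standard changes of variables \cite{ADVW}
\begin{align}
\iint B\Theta\,\Psi(v')\,d\sigma dv&=\int b\,\Theta\,\cs^{-3-\ga}d\sigma\int|z|^\ga\Psi(v)\,dv,\label{reg}\\
\iint B\Theta\,\Psi(v')\,d\sigma dv_*&=\int b\,\Theta\,\sn^{-3-\ga}d\sigma\int|z|^\ga\Psi(v_*)\,dv_*.\label{sing}
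\end{align}

\emph{Step 1. Two quadratic forms.} Let $N_f(H)^2=\iint|z|^\ga|f_*|H^2$ and $\CC_f(H)=\iiint B|f_*|(H'-H)^2$. We claim that, for any $f$ and any admissible $F$,
\begin{equation}\label{forms}
N_f(H)^2\le C|f|_5\|H\|^2_{H^{3s/4}_{\ga/2}},\qquad\CC_f(H)\le C|f|_5|H|_{D_s}^2,\qquad\CC_F(H)+N_F(H)^2\ge c|H|_{D_0}^2.
\end{equation}
The first bound is clear if $\ga\ge0$. If $\ga<0$, then $|z|^\ga\le C\lv^\ga\lvs^3(1+|z|^\ga\mathbf 1_{|z|\le1})$. As $|\ga|<1+2s<3(1+s)/2$, the function $|z|^\ga\mathbf 1_{|z|\le1}$ lies in $L^{2/(1+s)}$. Its convolution with an $L^2$ function therefore lies in $L^{2/s}$, and we conclude by $H^{3s/4}\subset L^{4/(2-s)}$. Next, \eqref{reg} gives
\[
2(Q(|f|,H),H)=-\CC_f(H)+N_f(H)^2\int b\,(\cs^{-3-\ga}-1)\,d\sigma.
\]
The other two bounds follow from this identity, \eqref{He1}, \eqref{He2}, and the inequality $\int|z|^\ga F_*dv_*\ge c\lv^\ga$. The latter holds because an admissible $F$ has a fixed amount of mass in a fixed ball and cannot concentrate on small balls.

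\emph{Step 2. Expansion of the weight.} Let $w=\lv^q$ and write $\sigma=\cos\vartheta\,z/|z|+\sin\vartheta\,e$ with $e\perp z$. Then
\[
\langle v'\rangle^2=X^2+Y^2+2XY\xi,\qquad X=\cs\lv,\quad Y=\sn\lvs,\quad\xi=\frac{|z|\,v_*\cdot e}{\lv\lvs},
\]
and $|\xi|\le1$ because $|z||v_*\cdot e|\le|v\times v_*|$. Taylor's formula in $Y/X$ when $Y\le X$, and in $X/Y$ otherwise, gives
\begin{equation}\label{expand}
w'=\cs^qw+\sn^qw_*+qX^{q-1}Y\xi+R,\qquad|R|\le C\big(\sn^2\lv^{q-2}\lvs^2+\sn^{q-1}\lv\lvs^{q-1}\big).
\end{equation}
Put $H=wh$. Since $\xi$ is odd in $e$, the weak form of $Q$ yields $(Q(f,g),w^2h)=I_1+I_2+I_3+J(f,g,h)$, where
\begin{align*}
I_1&=\iiint Bf_*\,wg\,(\cs^qH'-H),&I_2&=q\iiint Bf_*g\,X^{q-1}Y\xi\,(H'-H),\\
I_3&=\iiint Bf_*g\,RH',&J(f,g,h)&=\iiint B\,\sn^qw_*f_*\,gH'.
\end{align*}
We shall use the lower order norm $|h|_\flat=\|h\|_{H^{3s/4}_{q-1+\ga/2}}$, which satisfies $|h|_\flat\le\delta|h|_{D_q}+C_\delta|h|_0$ for all $\delta>0$.

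\emph{Step 3. Upper bounds.} By the Cauchy--Schwarz inequality, \eqref{sing} and $\sn^2\le1/2$,
\begin{equation}\label{Jbound}
|J(f,g,h)|\le\int b\,\sn^{q-(3+\ga)/2}d\sigma\ N_g(wf)N_g(H)\le\frac{\beta_0}4N_g(wf)N_g(H).
\end{equation}
Treating the two parts of $R$ by \eqref{reg} and \eqref{sing} respectively, and using \eqref{forms}, we get
\[
|I_3|\le C(|f|_7|g|_\flat+|g|_7|f|_\flat)|h|_{D_q}.
\]
By \eqref{reg}, $I_1$ differs from $(Q(f,wg),H)$ by at most $CN_f(wg)N_f(H)$, and \eqref{He1} applies to $(Q(f,wg),H)$. In $I_2$ we put $\tilde H=H/\lv$ and use
\[
|H'-H|\le\lv|\tilde H'-\tilde H|+C\sn\lv\lvs|\tilde H'|.
\]
With $\tilde f=\lv^2f$, this gives $|I_2|\le CN_{\tilde f}(wg)\big(\CC_f(\tilde H)^{1/2}+N_{\tilde f}(\tilde H)\big)$. Altogether,
\begin{equation}\label{Q-J}
|(Q(f,g),w^2h)-J(f,g,h)|\le C\big(|f|_7|g|_{D_{q+2}}+|g|_7|f|_\flat\big)|h|_{D_q}.
\end{equation}
Now \eqref{upper} follows from \eqref{Q-J}, \eqref{Jbound} and \eqref{forms}.

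\emph{Step 4. The dissipative case.} Take $f=F$ and $g=h$. We have
\[
H(\cs^qH'-H)=-\tfrac12\cs^q(H'-H)^2+\tfrac12\cs^qH'^2-(1-\tfrac12\cs^q)H^2
\]
and $1-\frac12\cs^q-\frac12\cs^{q-3-\ga}\ge\sn^2$. Hence \eqref{reg} gives $I_1\le-2^{-1-q/2}\CC_F(H)-\beta_0N_F(H)^2$. This time we bound $I_2$ directly by $C\,\CC_F(H)^{1/2}|h|_\flat$. It follows that
\begin{equation}\label{QF-J}
(Q(F,h),w^2h)-J(F,h,h)\le-c\,\CC_F(H)-\beta_0N_F(H)^2+C\big(|h|_\flat+|h|_7|F|_\flat\big)|h|_{D_q}.
\end{equation}
For both choices of $F_1$, trilinearity gives
\[
J(F,h,h)+J(h,F_1,h)=J(h,F,h)+J(F_1,h,h)\le\frac{\beta_0}4N_F(H)^2+C|h|_7|F_1|_{D_q}|h|_{D_q},
\]
and we also have $|h|_7|F|_\flat\le|h|_7|F_1|_\flat+2A|h|_\flat$. Add \eqref{QF-J} to \eqref{Q-J} with $(f,g)=(h,F_1)$. The last bound in \eqref{forms} and the interpolation inequality for $|h|_\flat$ then give \eqref{garding}.
\end{proof}

\subsection{Estimates with the weight $m$}
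With the notation \eqref{weight} and \eqref{split}, set
\[
|h|_m^2=\int mh^2=\int\omega h_1^2+\int\frac{h_2^2}M,\qquad\CD(h)=|h_1|_{D_q}^2+\La^2|h_1|^2_{D_{q-3}}+|h_2-Ph_2|^2_{D_{q+2}}.
\]
Note that $c\lv^{2q}\le m\le\min\{\omega,1/M\}$.

\begin{lemma}\label{leW}
Let $q\ge12$ and $M=M_U$ with $U\in\CK$. There are constants $\eta_1,c,C>0$, independent of $\La\ge1$, such that
\begin{equation}\label{W1}
|(r,mh)|\le C\La|r|_{D_q'}\CD(h)^{1/2},\qquad|h-Ph|^2_{D_q}\le C\CD(h),\qquad\int\lv^3M(mh)^2\le C\La^2\CD(h).
\end{equation}
Moreover, if $F=M+G\ge0$, where $G$ is microscopic and $\La|G|_7\le\eta_1$, then
\begin{equation}\label{W2}
(\CL_Fh,mh)\le-c\CD(h)+C\La^{-2}|h|_0^2+C\La^2|G|^2_{D_{q+2}}|h|_m^2.
\end{equation}
\end{lemma}

\begin{proof}
The first bound in \eqref{W1} follows from $mh=\omega h_1$, and the second from $h=h_1+h_2$. The last integral equals $\int\lv^3M\omega^2h_1^2\le C\La^4|h_1|_0^2$, which gives the third.

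By \eqref{split},
\[
(\CL_Fh,mh)=(\CL_Fh_1,\omega h_1)+(\CL_Mh_2,h_2/M)+(\CL_Gh_2,\omega h_1).
\]
We apply \eqref{garding} with the exponents $q$ and $q-3$ to the first term, and \eqref{gap} to the second. Their sum is at most
\[
-c\CD(h)+C\La^2\big(1+|G|^2_{D_{q+2}}\big)|h_1|_7^2.
\]
Here $\La^2|h_1|_7^2\le|h|_m^2$, which takes care of the part containing $G$. For the other part, note that $|h_1|\le C_R\La^{-2}|h|$ on $\{|v|\le R\}$. Since $q-3+\ga/2\ge15/2$, we obtain
\[
\La^2|h_1|_7^2\le R^{-1}\CD(h)+C_R\La^{-2}|h|_0^2,
\]
and we fix $R$ large. Finally, $|h_2|_7+|Ph_2|_{D_{q+2}}\le C|h|_m$. So \eqref{upper} and \eqref{W1} bound the third term by
\[
C\La|G|_7\CD(h)+C\La|G|_{D_{q+2}}|h|_m\CD(h)^{1/2}.
\]
This proves \eqref{W2} when $\eta_1$ is small.
\end{proof}

\subsection{Local solutions}
We call a solution $F\ge0$ \emph{regular} if, on compact time intervals, $\rho$ is bounded below and $F-\mu\in L^\infty_\tau H^N_xL^2_q\cap L^2_\tau H^N_xD_q$ for all $N,q$. Then $\pa_\tau F\in L^2_\tau H^N_xD_q'$ by \eqref{upper}. Consequently $F-\mu$ is continuous in time in every $H^N_xL^2_q$, and all the energy identities below are justified, also at fixed $x$.

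Suppose that $F$ and $F_1$ solve \eqref{BE}, that $F$ is uniformly admissible, and that both lie in the uniqueness class of Theorem \ref{thm1}. Then \eqref{garding} gives
\begin{equation}\label{stab}
\frac d{d\tau}\|F-F_1\|_{0,9}^2\le C\big(1+\|F_1-\mu\|^2_{2,D_{11}}\big)\|F-F_1\|^2_{0,9}.
\end{equation}

\begin{proposition}\label{local}
Let $F_0\ge0$ have density bounded below, and let $F_0-\mu\in H^N_xL^2_q$ for all $N,q$. Then \eqref{BE} has a unique local regular solution. It can be continued as long as, for some $A$,
\begin{equation}\label{cont}
\rho\ge1/A,\qquad\|F-\mu\|_{3,7}\le A.
\end{equation}
If \eqref{cont} holds on $[0,\tau]$, $q\ge9$ and $\|F_0-\mu\|_{4,q+8}\le A$, then $h=F-\mu$ satisfies
\begin{equation}\label{growth}
\|h(\tau)\|^2_{4,q}+\int_0^\tau\|h\|^2_{4,D_q}d\tau'\le C\min\Big\{e^{C\tau},\ (1+\tau)\Big(1+\sup_{[0,\tau]}\|h\|^2_{4,7}\Big)\Big\},
\end{equation}
where $C$ depends only on $A,q,B$.
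\end{proposition}

\begin{proof}
\emph{Step 1. A priori bounds.} Fix $N\ge3$ and $q\ge9$. For $j\le N$ put $q_j=q+2(N-j)$, $E_j=\|\na^jh\|_{0,q_j}^2$ and $\mathsf D_j=\|\na^jh\|^2_{0,D_{q_j}}$. Under \eqref{cont},
\begin{equation}\label{Ej}
\frac d{d\tau}E_j+c\mathsf D_j\le C\Big(1+\sum_{i<j}\mathsf D_i\Big)\|h\|^2_{\max\{j,3\},7}.
\end{equation}
For $j=0$ this is \eqref{garding} with $F_1=\mu$. For $|\al|=j\ge1$ we write
\[
\pa^\al Q(F,F)=\CL_F\pa^\al h+\sum_{0<\beta<\al}\binom\al\beta Q(\pa^\beta h,\pa^{\al-\beta}h).
\]
By Lemma \ref{leQ}, the left side of \eqref{Ej} is at most
\[
C\|\na^jh\|_{0,7}^2+C\sum_{i<j}\big\||\na^{j-i}h|_7|\na^ih|_{D_{q_j+2}}\big\|^2_{L^2_x},
\]
and \eqref{prod} with $a'=j-1-i$ gives \eqref{Ej}.

By induction, $E_j+\int_0^\tau\mathsf D_j\le C(1+\tau)$ for $j\le3$. Gronwall's inequality then bounds all higher orders on bounded intervals, and the case $N=4$ gives \eqref{growth}. In particular, under \eqref{cont} a regular solution extends to the endpoint of its interval. It remains to prove local existence.

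\emph{Step 2. Regularization.} For $0<\nu\le1$ consider
\[
\pa_\tau h+\eps v\cdot\na_xh=Q(\mu+h,\mu+h)+\nu\CR h,\qquad\CR=\Delta_x+\na_v\cdot\lv^6\na_v-\lv^8.
\]
In the $L^2_xL^2_q$ energy estimate, $\CR$ controls $\|\na_xh\|_{0,q}^2+\|\na_vh\|^2_{0,q+3}+\|h\|^2_{0,q+4}$ up to $C\|h\|_{0,0}^2$. By interpolation, the norm of $L^2_xD_{q+2}$ is of strictly lower order. So by \eqref{upper} and \eqref{prod} the problem is semilinear parabolic, and the contraction principle solves it locally in the norm $(\sum_jE_j)^{1/2}$, for each $N,q$.

The function $F=\mu+h$ is nonnegative. To see this, let $F_\pm\geq0$ be its positive and negative parts and test the equation with $\lv^{18}F_-$. The source $-\nu\CR\mu$ is nonnegative, and so is $(Q(F_+,F_+),\lv^{18}F_-)$. By \eqref{upper}, the remaining collision terms $Q(F_+,F_-)$ and $Q(F_-,F)$ contribute at most
\[
C\big(|F|_7|F_-|_{D_{11}}+|F_-|_7|F|_{D_{11}}\big)|F_-|_{D_9}.
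\]
The dissipation of $\nu\CR$ and Gronwall's inequality give $F_-=0$. Hence \eqref{Ej} holds uniformly in $\nu$, and all norms persist as long as \eqref{cont} does.

\emph{Step 3. The limit $\nu\to0$.} Take $N=3$ and $q=9$. Let $[0,\tau_\nu]\subset[0,1]$ be the largest interval on which $\sum E_j\le1+\sum E_j(0)$ and $\rho\ge\frac12\inf\rho(0)$. There, Step 1 and the equation bound $\pa_\tau h$ in $L^2_\tau H^{N'}_xH^{-2}_{q'}$ for all $N',q'$, uniformly in $\nu$. Let $o(1)$ denote quantities that tend to zero with $\tau\le\tau_\nu$, uniformly in $\nu$. Then $\|\rho(\tau)-\rho(0)\|_{L^\infty}=o(1)$, and $E_j(\tau)\ge E_j(0)-o(1)$ by weak lower semicontinuity. Integrating \eqref{Ej}, we find successively for $j=0,\dots,3$ that $\int_0^\tau\mathsf D_j=o(1)$ and $E_j(\tau)\le E_j(0)+o(1)$. Thus $\inf_\nu\tau_\nu>0$. By the Aubin--Lions lemma and \eqref{upper}, a subsequence converges to a regular solution. Uniqueness follows from \eqref{stab}.
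\end{proof}

Taking data on $\T^3$ independent of $x$, we see that the homogeneous equation has local regular solutions, which persist while $|f|_7$ is bounded.

\section{Estimates on the spatially homogeneous equation}\label{sec.hom}
In this section functions depend only on $(\tau,v)$, and they lie in $L^\infty_\tau L^2_q\cap L^2_\tau D_q$ for all $q$. Given a time interval $[0,\tau_1]$ and a Lipschitz function $\la$ with $\la(0)=1$ and $0\le\la'\le1$, put
\[
[h]_{q,j}^2=\sup_{[0,\tau_1]}\la^j|h|_q^2+\int_0^{\tau_1}\la^j|h|^2_{D_q}d\tau.
\]

\begin{lemma}\label{linear}
Given $\CK$ and $\bar q\ge14$, there is $\eta\in(0,1)$ with the following property. Let $U(\tau)\in\CK$ with $|U'|\le\eta$, let $M=M_U$, and let $F=M+G\ge0$ with $G$ microscopic. Let $h$ be a microscopic solution of
\begin{equation}\label{lin}
\pa_\tau h=Q(F,h)+Q(h,M+G_1)+r,\qquad\text{where }G_1=G\text{ or }G_1=G-h.
\end{equation}
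{\rm(i)} For $14\le q\le\bar q$ there is a functional $\mathsf E_q$, equivalent to $|h|_q^2$, such that
\begin{equation}\label{lin1}
\frac d{d\tau}\mathsf E_q+c|h|^2_{D_q}\le C|G_1|^2_{D_{q+2}}\mathsf E_q+C|r|^2_{D_q'}
\end{equation}
whenever $|G|_7+|G_1|_7\le\eta$. The constants depend only on $\CK,\bar q,B$.

\noindent{\rm(ii)} Let $q\ge14$, and let $j\ge0$ be an integer with $q+2j\le\bar q$. Suppose that $|G|_7+|G_1|_7$ is at most $A_1$ for all $\tau$ and at most $\eta$ for $\tau\ge\tau_*$, and that $\int_0^{\tau_1}|G_1|^2_{D_{q+2j+2}}d\tau\le A_1$. Then
\begin{equation}\label{lin2}
[h]^2_{q,j}\le C|h(0)|^2_{q+2j}+C\int_0^{\tau_1}\la^j|r|^2_{D'_{q+2j}}d\tau,
\end{equation}
where $C$ depends also on $A_1$ and $\tau_*$, but not on $\tau_1$ or $\la$.
\end{lemma}

\begin{proof}
By \eqref{garding},
\begin{equation}\label{lin3}
\frac d{d\tau}|h|_q^2+c|h|_{D_q}^2\le C\big(1+|G_1|^2_{D_{q+2}}\big)|h|_7^2+C|r|_{D_q'}^2.
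\end{equation}
Let $m_0$ be the weight \eqref{weight} with exponent $12$ and a large constant $\La$. Since $Ph=0$, Lemma \ref{leW} with $G=0$ gives $(\CL_Mh,m_0h)\le-c\CD(h)$ and $\CD(h)\ge c|h|^2_{D_{12}}$. By \eqref{W1}, the time derivative of $m_0$ contributes at most $C\eta\CD(h)$. For both choices of $G_1$, \eqref{upper} gives
\[
|Q(G,h)+Q(h,G_1)|_{D_{12}'}\le C(|G|_7+|G_1|_7)|h|_{D_{14}}+C|G_1|_{D_{14}}|h|_7.
\]
So when $|G|_7+|G_1|_7\le\eta$ and $\eta$ is small,
\[
\frac d{d\tau}|h|^2_{m_0}+c|h|^2_{D_{12}}\le C\eta^2|h|^2_{D_{14}}+C|G_1|^2_{D_{14}}|h|_7^2+C|r|^2_{D_{12}'}.
\]
Take $\mathsf E_q=|h|_q^2+C_1|h|^2_{m_0}$. Choosing first $C_1$ large and then $\eta$ small, we obtain \eqref{lin1}.

For (ii), use \eqref{lin3} before $\tau_*$ and \eqref{lin1} afterwards, and multiply by $\la^j$. The derivative of $\la^j$ produces at most $Cj\la^{j-1}|h|^2_{D_{q+2}}$. Gronwall's inequality gives
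\[
[h]^2_{q,j}\le C|h(0)|_q^2+Cj[h]^2_{q+2,j-1}+C\int_0^{\tau_1}\la^j|r|^2_{D_q'}d\tau,
\]
and \eqref{lin2} follows by induction on $j$.
\end{proof}

\begin{corollary}\label{duhamel}
Let $U\in\CK$ be constant and let $k\ge14$. Let $h$ be a microscopic solution of $\pa_\tau h=\CL_{M_U}h+r$ with $h(0)=0$. Then, with $I_i=[i,i+1]\cap[0,\tau_1]$ for integers $i$,
\[
|h(\tau_1)|_k\le C\sum_{0\le i<\tau_1}(1+\tau_1-i)^{-3/2}\|r\|_{L^2(I_i;D'_{k+6})}.
\]
\end{corollary}

\begin{proof}
The source $r$ is microscopic. By density and \eqref{lin2} with $j=0$, we may assume that $r\in L^2_\tau L^2(M_U^{-1}dv)$. In $L^2(M_U^{-1}dv)$ the operator $\CL_{M_U}$ is self-adjoint and nonpositive. So the problem with source $r\mathbf 1_{I_i}$ and zero data has a microscopic solution $h^i$, which lies in $L^2_\tau D_q$ for all $q$ by \eqref{gap}. Apply \eqref{lin2} to $h^i$ on $[i,\tau_1]$ with $G=G_1=0$, $j=3$ and $\la=1+\tau-i$, and sum over $i$.
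\end{proof}

The next lemma brings large data close to equilibrium in a bounded time. For related uses of moment bounds and entropy production for soft potentials, see \cite{TV,CCL}.

\begin{lemma}\label{relax}
Assume {\rm(F)}, and let $k,\ell$ be as in Theorem \ref{thm1}. Given $\CK$, $A$ and $\eta'>0$, there are $\tau_*$ and $C$ with the following property. If $f_0\ge0$ is a Schwartz function with $U[f_0]\in\CK$ and $|f_0|_{k+\ell}\le A$, then the solution of $\pa_\tau f=Q(f,f)$, $f(0)=f_0$, is global, and
\[
\sup_{[0,\tau_*]}|f|_{16}^2+\int_0^{\tau_*}|f|^2_{D_{16}}d\tau\le C,\qquad\min_{[0,\tau_*]}|f-M_{U[f_0]}|_{14}\le\eta'.
\]
\end{lemma}

\begin{proof}
\emph{Step 1. Smoothing.} By \eqref{garding} with $F=h=f$ and $F_1=0$,
\begin{equation}\label{fq}
\frac d{d\tau}|f|_q^2+c|f|^2_{D_q}\le C|f|_7^2\qquad(q\ge9),
\end{equation}
with constants depending on an upper bound for $|f|_7$. So there is a uniform time $\tau_0\in(0,1]$ up to which $|f|_{k+\ell}$ and $\int|f|^2_{D_{k+\ell}}d\tau$ are uniformly bounded. Since $Q$ commutes with translations in $v$, Lemma \ref{leQ} applies to difference quotients of $f$ and, inductively, of its derivatives. Hence $f$ remains a Schwartz function as long as it exists. It is positive for $\tau>0$ by \cite{Mo}.

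The first derivatives solve $\pa_\tau\pa_{v_i}f=\CL_f\pa_{v_i}f$. Thus $y=|\na_vf|^2_{11}$ satisfies
\[
y'+c|\na_vf|^2_{D_{11}}\le C(1+|f|^2_{D_{13}})y.
\]
Interpolation in weighted Sobolev spaces gives, for $i=1,2$ and $0<\delta\le1$,
\[
|\na_v^if|_q^2\le\delta|\na_v^if|^2_{D_q}+C\delta^{-i/s}|f|^2_{q+3i/(2s)}.
\]
Multiply the inequality for $y$ by $\tau^{1+1/s}$ and take $\delta$ to be a small multiple of $\tau$. This bounds $y$ and $\int|\na_vf|^2_{D_{11}}d\tau$ uniformly on $[\tau_0/2,\tau_0]$. The second derivatives solve the same equation with a source that is bounded in $L^2(\tau_0/2,\tau_0;D_9')$. The same argument with the factor $(\tau-\tau_0/2)^{1+2/s}$ gives $\|f(\tau_0)\|_{H^2_9}\le C$. This norm controls the Fisher information \cite{TV}. By (F) and the Sobolev inequality,
\begin{equation}\label{L3}
\|\sqrt f\|_{H^1}+\|f\|_{L^3}\le C\qquad(\tau\ge\tau_0).
\end{equation}

\emph{Step 2. Moments.} Let $\mathfrak m_q=\int\lv^qf\,dv$. Take $q=60$ and $w=\lv^q$. Then
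\[
\frac d{d\tau}\mathfrak m_q=\frac12\iint|z|^\ga ff_*\Delta,\qquad\Delta=\int b\,(w'+w_*'-w-w_*)\,d\sigma,\quad z=v-v_*.
\]
Since $1-\cs^q-\sn^q>0$, \eqref{expand} shows that $\Delta\le-c\lv^q$ when $\lv\ge L\lvs$, for a large constant $L$; in this region $|z|\sim\lv$. The region $\lvs\ge L\lv$ is symmetric. For large $|v|$, the set $\{\lvs\le\lv/L\}$ carries at least half of the mass. So these two regions contribute at most $-c\,\mathfrak m_{q+\ga}+C$.

In the remaining region, Taylor's formula and averaging in $e$ give $|\Delta|\le C|z|^2\lv^{q-2}$. There the energy bound yields $\int f_*dv_*\le C\lv^{-2}$, and hence
\[
\int_{L^{-1}\lv\le\lvs\le L\lv}|z|^{\ga+2}f_*\,dv_*\le C\lv^{\max\{\ga,-1\}}.
\]
For $\ga\ge-2$ this is immediate. For $\ga<-2$, split at $|z|=\lv^{-1}$ and use $\int_{|z|\le\delta}|z|^{-1}f_*dv_*\le C\delta\|f\|_{L^3}$. As $\max\{\ga,-1\}-2<\ga$, the contribution of this region is absorbed, and we obtain
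\begin{equation}\label{moments}
\frac d{d\tau}\mathfrak m_{60}+c\,\mathfrak m_{57}\le C\qquad(\tau\ge\tau_0).
\end{equation}
Moreover $\mathfrak m_{60}(\tau_0)\le C|f(\tau_0)|_{62}\le C$. H\"older's inequality gives
\begin{equation}\label{holder}
|g|_{14}\le\|\lv^{56}g\|_{L^1}^{1/4}\|g\|_{L^3}^{3/4}.
\end{equation}
So $|f|_7$ is uniformly bounded on bounded time intervals. Hence $f$ is global, and \eqref{fq} gives the first assertion for any $\tau_*$.

\emph{Step 3. Relaxation.} Let $\mathsf H(f)=\iiint B(\sqrt{f'f_*'}-\sqrt{ff_*})^2$. The $H$-theorem gives $\int_{\tau_0}^\infty\mathsf H(f)\,d\tau\le C$. By \eqref{moments}, for every $\tau_*\ge2$ there is a time in $[\tau_0,\tau_*]$ at which $\mathfrak m_{57}\le C$ and $\mathsf H(f)\le C/\tau_*$.

If the second assertion failed for every $\tau_*$, we would obtain functions $f_i$ satisfying \eqref{L3} and
\[
U[f_i]\in\CK,\qquad\mathfrak m_{57}(f_i)\le C,\qquad\mathsf H(f_i)\to0,\qquad|f_i-M_{U[f_i]}|_{14}>\eta'.
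\]
By Rellich's theorem and \eqref{holder}, a subsequence converges almost everywhere and in $L^2_{14}$. By Fatou's lemma the limit $f_\infty$ satisfies $\mathsf H(f_\infty)=0$. Therefore $f_\infty=M_{U[f_\infty]}$, which is a contradiction.
\end{proof}

\section{Estimates on zero order microscopic quantities}\label{sec.zero}
We now work under the hypotheses of Theorem \ref{thm1} or Theorem \ref{thm2}. Until the approximation argument in Section \ref{sec.proof}, we also assume that $F_0-\mu\in C_c^\infty$. Fix $\CK$ containing $U_\infty$ and a neighbourhood of the range of $\bar U$. Fix $\delta_0>0$ so that $\|U-\bar U\|_{H^3}\le\delta_0$ implies $U\in\CK$. Put
\[
n=k+12,\qquad\la(\tau)=1+\min\{\tau,\eps^{-1/2}\}.
\]
Then $k+\ell\ge n+38$, and
\begin{equation}\label{lambda}
\eps\la^2\le4,\qquad\int_0^{T/\eps}\la^{-2}d\tau\le1+T.
\end{equation}
Let $F$ be the regular solution. We make the a priori assumption that, for some $t_1\le T$,
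\begin{equation}\label{apriori}
\sup_{[0,t_1]}\|F-\mu\|_{4,n}\le K,\qquad\sup_{[0,t_1]}\|U-\bar U\|_{H^3}\le\delta_0,\qquad\int_0^{t_1}\|G\|_{4,0}^2\,dt\le\eps^{1/2}.
\end{equation}
From now on $C$ depends only on $B,k,\ell,T,A$, whereas $C_K$ may also depend on $K$. The number $\eps$ is taken small in terms of $K$. All estimates in Sections \ref{sec.zero}--\ref{sec.high} hold on $[0,t]$ for every $t\le t_1$. Define
\[
Y(t)=1+\int_0^t\|\na^4U\|^2_{L^2}dt'\le C_K,\qquad\Sigma_j(x)^2=\int_0^t|\na^jS|^2_{n+26}\,dt'.
\]

\begin{lemma}\label{source}
We have $|\pa_\tau U|\le C_K\eps$, and
\[
\|\Sigma_0\|_{L^\infty}+\sum_{j\le2}\|\Sigma_j\|_{L^2}\le C,\qquad\|\Sigma_1\|_{L^\infty}+\|\Sigma_3\|_{L^2}\le CY^{1/2}.
\]
\end{lemma}

\begin{proof}
The first bound follows from \eqref{macro}. The second alternative in \eqref{growth}, with $q=n+30$, gives $\int_0^{t_1}\|G\|^2_{4,n+28}dt\le C_K$, because $dt=\eps\,d\tau$. Interpolating with \eqref{apriori}, we get
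\[
\int_0^{t_1}\|G\|^2_{4,n+27}\,dt\le C_K\eps^{1/(2n+56)}\le1.
\]
Since $\|U-U_\infty\|_{H^3}\le C$, equations \eqref{macro} and \eqref{micro} give, for $q\geq5$,
\begin{equation}\label{Sbound}
\|S\|_{j,q}\le C_q\big(\|U-U_\infty\|_{H^{j+1}}+\|G\|_{j+1,q+1}\big),\qquad j=2,3.
\end{equation}
Take $q=n+26$, integrate in time, and use $H^2_x\subset L^\infty_x$.
\end{proof}

Let $\eta$ be the constant of Lemma \ref{linear} with $\bar q=k+\ell$.

\begin{lemma}\label{small}
There is $\tau_*\le C$ such that $|G|_7+|\hG|_7\le C$ for all $\tau$ and $x$, and
\[
|G|_7\le\eta/2,\qquad|\hG|_7\le\eta/2\qquad\text{for }\tau\ge\tau_*.
\]
The layer $\hG$ is global, and for $q\ge14$ and $q+2j\le k+\ell$ it satisfies
\begin{equation}\label{layer}
\sup_{\tau\ge0}(1+\tau)^j|\hG|_q^2+\int_0^\infty(1+\tau)^j|\hG|^2_{D_q}d\tau\le C|G_0|^2_{q+2j}.
\end{equation}
\end{lemma}

\begin{proof}
Fix $x$. Equation \eqref{micro} is \eqref{lin} with $h=G$, $G_1=0$ and $r=\eps S$. Suppose that $|G(\tau_x)|_{14}\le2\eta'$ at some time $\tau_x$. As long as $|G|_7\le\eta$, \eqref{lin1} gives
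\[
|G(\tau)|^2_{14}\le C_*\big(\eta'^2+\eps\Sigma_0^2\big)\qquad(\tau\ge\tau_x),
\]
where $C_*$ depends only on $\CK,k,\ell,B$. Fix $\eta'$ with $C_*\eta'^2=\eta^2/8$. For small $\eps$, continuity then gives $|G|_7\le\eta/2$ for all $\tau\ge\tau_x$. The same argument applies to $\hG$, with $S=0$.

In the setting of Theorem \ref{thm2}, we take $\eta_0=\eta'$ and $\tau_x=\tau_*=0$. In the setting of Theorem \ref{thm1}, Lemma \ref{relax} provides $\tau_*$ and a time $\tau_x\le\tau_*$ with $|\hG(\tau_x)|_{14}\le\eta'$. The difference $h=F-f$ solves
\[
\pa_\tau h=Q(F,h)+Q(h,f)-\eps v\cdot\na_xF,\qquad h(0)=0.
\]
By \eqref{garding}, \eqref{apriori} and Lemma \ref{relax}, we have $|h|_{14}\le C_K\eps$ for $\tau\le\tau_*$. Also $|M-M_0|_{14}\le C_K\eps$ there. So $|G|_7\le C$ for $\tau\le\tau_*$, and $|G(\tau_x)|_{14}\le2\eta'$ if $\tau_x\le t_1/\eps$.

In both settings $|f|_7$ stays bounded, so $f$ is global. Finally, \eqref{layer} is \eqref{lin2} for $h=\hG$, with $G_1=0$, $r=0$ and time weight $1+\tau$.
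\end{proof}

For $0\le j\le3$, put $n_j=n+20-6j$. On the fast time interval $[0,t/\eps]$, define the functions of $x$
\[
X_j=[\na^jG]_{n_j,0}\le Z_j=[\na^jG]_{n_j,2}.
\]
By \eqref{lambda} we have $\eps^2\la^2d\tau\le4\,dt$. So \eqref{lin2}, applied to \eqref{micro}, gives $Z_0\le C(|G_0|_{n+24}+\Sigma_0)$. Hence
\begin{equation}\label{Z0}
\|Z_0\|_{L^2}+\|Z_0\|_{L^\infty}\le C.
\end{equation}

\section{Estimates on lower order microscopic quantities}
\begin{lemma}\label{lower}
It holds that
\begin{equation}\label{Zj}
\sum_{j\le2}\|Z_j\|_{L^2}+\|X_3\|_{L^2}\le C,\qquad\|Z_3\|_{L^2}\le CY^{1/2}.
\end{equation}
Consequently,
\begin{equation}\label{H3}
\|F-\mu\|_{3,n+2}+\|G\|_{3,n+2}+\|(\pa_tU,\na U)\|_{L^\infty}\le C.
\end{equation}
\end{lemma}

\begin{proof}
Let $1\le|\al|=j\le3$. By \eqref{ralpha}, $h=\pa^\al G$ solves \eqref{lin} with $G_1=G$ and $r=r_\al+\eps\pa^\al S$. Since $n_j+6=n_{j-1}\le n_0$, Lemma \ref{small} and \eqref{Z0} verify the hypotheses of Lemma \ref{linear}(ii), uniformly in $x$. By \eqref{upper},
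\[
|r_\al|_{D'_{n_j+4}}\le C\Pi_j+C\sum_{0<i<j}|\na^{j-i}G|_7|\na^iG|_{D_{n_{j-1}}},\qquad\Pi_j=\sum_{i<j}|\na^{j-i}M|_{D_{n_0}}|\na^iG|_{D_{n_{j-1}}}.
\]

For $j=1$ we have $\Pi_1\le C|G|_{D_{n_0}}$, because $\|\na U\|_{L^\infty}\le C$. Then \eqref{lin2} without time weight gives $X_1\le C(|\na G_0|_{n_1}+X_0+\eps^{1/2}\Sigma_1)$. By Lemma \ref{source} and \eqref{Z0}, for small $\eps$,
\begin{equation}\label{X1}
\|X_1\|_{L^\infty}\le C.
\end{equation}

Now take any $j\le3$. In each product of two derivatives of $G$ above, one factor has order one and the other has order $j-1$. We place the time weight on the factor of order $j-1$. We use the supremum in time for the factor measured in $|\cdot|_7$, and the $L^2$ norm in time for the other. This bounds the $L^2(\la^2d\tau)$ norm of the product by $CX_1Z_{j-1}$. Therefore \eqref{lin2} gives, at each $x$,
\[
Z_j^2\le C\Big(|\na^jG_0|^2_{n_j+4}+\int_0^{t/\eps}\la^2\Pi_j^2\,d\tau+X_1^2Z_{j-1}^2+\Sigma_j^2\Big).
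\]
By \eqref{prod} and $\|U-U_\infty\|_{H^3}\le C$, we have $\|\Pi_j\|_{L^2_x}\le C\|G\|_{j-1,D_{n_{j-1}}}$. Integrating in $x$ and using \eqref{X1}, we obtain
\[
\|Z_j\|_{L^2}\le C\Big(1+\sum_{i<j}\|Z_i\|_{L^2}+\|\Sigma_j\|_{L^2}\Big).
\]
Without the time weight, the same argument bounds $\|X_3\|_{L^2}$, with $\eps^{1/2}\Sigma_3$ in place of $\Sigma_3$. Lemma \ref{source} now gives \eqref{Zj}. Since $n_3=n+2$, \eqref{H3} follows from \eqref{Zj} and \eqref{macro}.
\end{proof}

\section{Estimates on fluid quantities}
\begin{lemma}\label{fluid}
It holds that $\|U(t)-\bar U(t)\|_{H^2}\le C\big(d+\eps Y(t)^{1/2}\big)$.
\end{lemma}

\begin{proof}
By \eqref{euler} and \eqref{macro}, $V=U-\bar U$ solves
\[
\pa_tV+\sum_i\Phi_i'(U)\pa_{x_i}V=-\sum_i\big(\Phi_i'(U)-\Phi_i'(\bar U)\big)\pa_{x_i}\bar U-\na_x\cdot\int v\otimes\psi\,G\,dv.
\]
The Hessian of the convex entropy of the Euler system symmetrizes the matrices $\Phi_i'(U)$, and it is uniformly positive on $\CK$. By \eqref{H3}, its first derivatives in $(t,x)$ are bounded. By \eqref{prod} and the $H^3$ bound on $U-U_\infty$, the commutators of $\Phi_i'(U)\pa_{x_i}$ with derivatives of order at most two map $H^2$ boundedly into $L^2$. The right side is bounded in $H^2$ by $C\|V\|_{H^2}+C\|G\|_{3,5}$. So the symmetric hyperbolic energy estimate gives
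\[
\|V(t)\|_{H^2}\le Cd+C\int_0^t\|G\|_{3,5}\,dt'.
\]
By the Cauchy--Schwarz inequality and \eqref{lambda}, the last integral is at most $C\eps\sum_{j\le3}\|Z_j\|_{L^2}$. We conclude by \eqref{Zj}.
\end{proof}

\section{Highest order derivatives estimates}\label{sec.high}
At order four we cannot estimate $U$ and $G$ separately, since each equation contains one more derivative of the other unknown. For $|\al|=4$ we therefore write
\[
\pa^\al M=\pa_UM\cdot\pa^\al U+\Xi,\qquad W=\pa^\al G+\pa_UM\cdot\pa^\al U=\pa^\al F-\Xi.
\]
The function $\Xi$ is a sum of terms $\pa_U^jM[\pa^{\beta_1}U,\dots,\pa^{\beta_j}U]$ with $j\ge2$, $1\le|\beta_i|\le3$ and $\sum|\beta_i|=4$. Note that
\begin{equation}\label{PW}
U[W]=\pa^\al U,\qquad W-PW=\pa^\al G.
\end{equation}
Since $\CL_MPW=0$, \eqref{ralpha} gives
\begin{equation}\label{Weq}
(\pa_\tau+\eps v\cdot\na_x)W=\CL_FW+\tilde r_\al-\eps(\pa_t+v\cdot\na_x)\Xi,
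\end{equation}
where $\tilde r_\al$ is $r_\al$ with the term $\CL_{\pa^\al M}G$ replaced by $\CL_\Xi G$.

\begin{lemma}\label{top}
It holds that
\[
\|F(t)-\mu\|_{4,n}\le C,\qquad Y(t)\le C,\qquad\int_0^t\|G\|^2_{4,0}\,dt'\le C\eps.
\]
\end{lemma}

\begin{proof}
\emph{Step 1. The sources.} By \eqref{prod} and \eqref{H3}, the products of derivatives of $U$ that occur in $\Xi$ are bounded in $L^2_x$. Hence $\|\Xi\|_{0,D_{n+2}}\le C$. By \eqref{upper}, the other terms in $\tilde r_\al$ are bounded in $D_n'$ by
\[
C\sum_{i=1}^3\big(|\na^{4-i}M|_{D_{n+2}}+|\na^{4-i}G|_7\big)|\na^iG|_{D_{n+2}}.
\]
Applying \eqref{prod} with $a=i-1$ and $a'=3-i$, we get
\begin{equation}\label{rtilde}
\|\tilde r_\al\|_{L^2_xD_n'}\le C\|G\|_{3,D_{n+2}}.
\end{equation}
Each term of $(\pa_t+v\cdot\na_x)\Xi$ is $M$ times a polynomial in $v$ with bounded coefficients, times a product of derivatives of $U$. One factor of this product is a derivative of order at most three of $\pa_tU$ or $\na U$. By \eqref{macro}, $\|(\pa_tU,\na U)\|_{H^3}\le C\|F-\mu\|_{4,7}$. The remaining factors are controlled through \eqref{prod} and \eqref{H3}. Thus
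\begin{equation}\label{DXi}
\|M^{-1/2}(\pa_t+v\cdot\na_x)\Xi\|_{L^2_{x,v}}\le C\|F-\mu\|_{4,7}.
\end{equation}

\emph{Step 2. The weight.} Let $\kappa\in(0,1)$ be a small constant, and suppose that $\eps\le\kappa^2$. Put $\tau_2=\kappa^{-1}-1$. For $\tau\ge\tau_2$ we use the weight \eqref{weight} with
\[
q=n,\qquad\La=\kappa\la(\tau)\ge1.
\]
By \eqref{Z0}, $\La|G|_7\le\kappa Z_0\le\eta_1$ if $\kappa$ is small, so Lemma \ref{leW} applies. With $W_1=\omega^{-1}mW$, we have
\[
\int W^2(\pa_\tau+\eps v\cdot\na_x)m\,dv=-\eps\int(mW)^2(\pa_t+v\cdot\na_x)M\,dv+\int W_1^2\,\pa_\tau\omega\,dv.
\]
By \eqref{H3}, $|(\pa_t+v\cdot\na_x)M|\le C\lv^3M$. So \eqref{W1} and \eqref{lambda} bound the first term on the right by $C\eps\La^2\CD(W)\le C\kappa^2\CD(W)$. Moreover,
\[
\pa_\tau\omega\le2\kappa\La\lv^{2n-6}\le\kappa\lv^{-3}\omega\le\kappa\lv^\ga\omega,
\]
so the second term is at most $\kappa\CD(W)$. We fix $\kappa$ so small that both terms are absorbed by the dissipation in \eqref{W2}. This choice does not depend on $K$ or $\eps$, and from now on $C$ may depend on $\kappa$.

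\emph{Step 3. The energy estimate.} On $[0,\tau_2]$, \eqref{H3} and the first alternative in \eqref{growth} bound $\|F-\mu\|_{4,n}$ and $\int\|G\|_{4,0}^2d\tau$ by $C$. This proves the lemma if $t\le\eps\tau_2$. For $\tau\ge\tau_2$ put
\[
\CE(\tau)=\sum_{|\al|=4}\int_\Omega|W|_m^2\,dx.
\]
Since $\La(\tau_2)=1$, we have $\CE(\tau_2)\le C$. Since $m\ge c\lv^{2n}$, \eqref{H3} gives
\begin{equation}\label{FE}
\|F-\mu\|^2_{4,n}\le C(1+\CE).
\end{equation}
Multiply \eqref{Weq} by $mW$ and integrate. We use Lemma \ref{leW}, Step 2, \eqref{PW}, \eqref{rtilde}, and \eqref{DXi} together with $m\le1/M$. The result is
\[
\frac d{d\tau}\CE+c\|\na^4G\|^2_{0,D_n}\le C\big(\la^{-2}+\la^2\|G\|^2_{2,D_{n+2}}+\eps\big)(1+\CE)+C\la^2\|G\|^2_{3,D_{n+2}}.
\]
By \eqref{lambda} and \eqref{Zj}, the coefficient of $1+\CE$ has integral at most $C$ over $[0,t/\eps]$, and the last term has integral at most $CY(t)$. Gronwall's inequality and \eqref{PW} give
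\[
\CE(t/\eps)+\int_{\tau_2}^{t/\eps}\|\na^4G\|^2_{0,D_n}d\tau\le CY(t)\le C+C\int_{\eps\tau_2}^t\CE(t'/\eps)\,dt'.
\]
A second application of Gronwall's inequality, now in $t\le T$, bounds all these quantities by $C$. The lemma follows from \eqref{FE} and \eqref{Zj}.
\end{proof}

\section{Proof of main theorems}\label{sec.proof}
\begin{proof}[Proof of Theorems \ref{thm1} and \ref{thm2}]
\emph{Step 1. Existence on $[0,T]$ for smooth data.} Choose $K$ larger than $2A$ and larger than twice the first constant in Lemma \ref{top}. Lemmas \ref{fluid} and \ref{top} give $\|U-\bar U\|_{H^2}\le C(\eps+d)$. By interpolation with the $H^4$ bounds, $\|U-\bar U\|_{H^3}\le C(\eps+d)^{1/2}$. If $\eps_0$ is small, all three inequalities in \eqref{apriori} hold strictly at $t_1=0$, and they are strict whenever they hold. By continuity and Proposition \ref{local}, the regular solution exists on $[0,T]$ and satisfies \eqref{apriori} there. This proves \eqref{res1}. Estimate \eqref{res3} is \eqref{layer} with $q=k$ and $j=\ell/2$.

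\emph{Step 2. The rate.} Put $h=G-\hG$. It is microscopic and $h(0)=0$. Subtracting \eqref{hom} from \eqref{micro} gives
\[
\pa_\tau h=Q(F,h)+Q(h,M+\hG)+r,\qquad r=\CL_{M-M_0}\hG+\eps S.
\]
This is \eqref{lin} with $G_1=\hG=G-h$. By \eqref{H3} and \eqref{upper},
\[
|r|_{D'_{k+8}}\le C\eps\big(\tau|\hG|_{D_{k+10}}+|S|_{k+10}\big).
\]
Also $\|S\|_{2,k+10}\le C$ by \eqref{Sbound} and \eqref{H3}. Let $2\le p\le\infty$. Using \eqref{layer} with $j=2$ and Minkowski's inequality, we see that on any interval $I\subset[0,T/\eps]$,
\begin{equation}\label{rI}
\|r\|_{L^p_xL^2(I;D'_{k+8})}\le C\eps(1+|I|)^{1/2}.
\end{equation}
Hence \eqref{lin2} with $j=0$ gives the preliminary bound
\begin{equation}\label{rough}
\big\|[h]_{k+8,0}\big\|_{L^p_x}\le C\eps(1+\tau)^{1/2}\qquad\text{on }[0,\tau].
\end{equation}

To remove the growing factor, fix $\tau_1\le T/\eps$ and let $M_1=M(\tau_1,x,\cdot)$. Then
\[
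\pa_\tau h=\CL_{M_1}h+r_1,\qquad r_1=\CL_{M-M_1}h+Q(G,h)+Q(h,\hG)+r.
\]
On $I_i=[i,i+1]\cap[0,\tau_1]$ we have $|U-U(\tau_1)|\le C\eps(\tau_1-i)$. By \eqref{Z0} and \eqref{layer}, the norms of $G$ and $\hG$ in $L^\infty(I_i;L^2_7)\cap L^2(I_i;D_{k+8})$ are at most $C/\la(i)$, uniformly in $x$. Moreover $(1+i)^{1/2}\le C\la(i)\le C\eps^{-1/2}$, since $i\le T/\eps$. So \eqref{upper}, \eqref{rI} and \eqref{rough} give
\[
\|r_1\|_{L^p_xL^2(I_i;D'_{k+6})}\le C\eps+C\eps^{3/2}(\tau_1-i).
\]
Apply Corollary \ref{duhamel} at each $x$ and take the $L^p_x$ norm. We obtain
\[
\|h(\tau_1)\|_{L^p_xL^2_k}\le C\eps+C\eps^{3/2}(1+\tau_1)^{1/2}\le C\eps.
\]
Since $F-M_{\bar U}-\hG=(M-M_{\bar U})+h$, estimate \eqref{res2} follows from this and \eqref{res1}.

\emph{Step 3. General data.} Let $F_0$ be as in the theorems. Mollify $F_0$ in $(x,v)$, and then take a convex combination with $\mu$ by means of a smooth cutoff. This produces $F_0^i\ge0$ with $F_0^i-\mu\in C_c^\infty$ and $\|F_0^i-F_0\|_{4,k+\ell}\to0$. For large $i$, Steps 1 and 2 apply to $F_0^i$ after $A$ is doubled and $\eps_0$ and $\eta_0$ are halved.

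For fixed $\eps$, the solutions $F^i-\mu$ are bounded in $L^\infty_tH^4_xL^2_n\cap L^2_tH^4_xD_n$ by \eqref{apriori} and \eqref{growth}. By \eqref{stab} they form a Cauchy sequence in $C([0,T];L^2_xL^2_9)$. By \eqref{upper}, the limit is a nonnegative solution of \eqref{BE}. In the same way, for each $x$ the homogeneous solutions converge to a global solution of \eqref{hom}. Estimates \eqref{res1}--\eqref{res3} pass to the limit by lower semicontinuity. Uniqueness follows from \eqref{stab}, since the solution just constructed is uniformly admissible.
\end{proof}

\begin{proof}[Proof of Proposition \ref{sharp}]
Write $\bar M=M_{\bar U}$, and let $\varphi\in C_c^\infty(I\times\Omega\times\R^3)$. We have
\[
Q(F^\eps,F^\eps)=Q(F^\eps,F^\eps-\bar M)+Q(F^\eps-\bar M,\bar M).
\]
Testing \eqref{BE} with $\varphi$, and using \eqref{res1} and \eqref{He1} with $a=q=0$, we get
\[
\Big|\iiint\bar M\,(\pa_t+v\cdot\na_x)\varphi\,dvdxdt\Big|\le C_\varphi\,\eps^{-1}\sup_{t\in I}\|F^\eps-\bar M\|_{0,5}.
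\]
If the lower limit in the proposition is zero, then $(\pa_t+v\cdot\na_x)\bar M=0$ on $I$. Write $\log\bar M=a_0+a\cdot v+a_4|v|^2$ and compare powers of $v$. This gives
\[
\na a_4=0,\qquad\pa_{x_i}a_j+\pa_{x_j}a_i=-2\delta_{ij}\pa_ta_4\quad(1\le i,j\le3),\qquad\na a_0=-\pa_ta.
\]
The first two relations show that $a$ is affine in $x$. Being bounded, it is constant in $x$. The third relation then shows the same for $a_0$. Thus $\bar U(t)$ is constant in $x$ for every $t\in I$, contrary to the hypothesis.
\end{proof}

\end{document}
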